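\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\OPT}{\mbox{\normalfont\scshape Opt}}
\newcommand{\DISC}{\mbox{\normalfont\scshape Discount}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\loss}{loss}

\begin{document}

\title{\Large The Optimal Ratio for Randomized Paging\\ with Unequal Caches and Unequal Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An on-line paging algorithm with a cache of size $k$ is often judged against an
off-line algorithm with a cache of size $h\le k$. The best deterministic
competitive ratio is $k/(k-h+1)$, with or without page weights. The best
randomized ratio is the harmonic number $H(k)$ when $h=k$ and all weights are
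equal. For $h<k$, Young (1991) located it within roughly a factor of two. For
weighted pages, Bansal, Buchbinder and Naor (2007) located it within a constant
factor.

We close both gaps asymptotically. With or without weights, and uniformly in
$h$, the optimal randomized ratio is $(1+o(1))\frac kh(H(k)-H(k-h))$ as
$k\to\infty$. For $k=2h$, for example, it tends to $2\ln2$. For weighted paging
with $h=k$ it is $\ln k+\ln\ln k+O(1)$. The lower bounds use diffuse
adversaries. The upper bounds use one algorithm, which randomly discounts the
page weights and involves no rounding.

We also show that on $k+1$ pages with arbitrary weights, a diffuse adversary is
exactly as strong as a worst-case one.
\end{abstract}

\section{Introduction and Background}

In {\em weighted paging} there is a finite set of pages, and page $p$ has a
weight $w_p>0$. Let $s=s_1s_2\ldots s_T$ be a sequence of requests to pages. A
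{\em schedule} with cache size $k$ consists of sets
$S_0=\emptyset,S_1,\ldots,S_T$ with $s_t\in S_t$ and $|S_t|\le k$. It pays $w_p$
whenever it {\em evicts} $p$, that is, whenever $p\in S_{t-1}\setminus S_t$.
Ordinary {\em paging} is the case of unit weights. We write $\OPT_h(s)$ for the
least cost of a schedule with cache size $h$. Throughout, $k\ge2$ and
$1\le h\le k$.

An {\em on-line} algorithm chooses $S_t$ without seeing later requests. For a
fixed weight vector $w$, let $\RR(h,k;w)$ be the infimum of the numbers $c$ for
which some randomized on-line algorithm $A$ with cache size $k$, and some
constant $a$, satisfy
\[\E[A(s)]\le c\cdot\OPT_h(s)+a\qquad\text{for all } s.\]
Here $A(s)$ is the cost of $A$, and $s$ does not depend on $A$'s random choices.
The {\em optimal ratio for weighted paging}, $\WW(h,k)$, is the supremum of
$\RR(h,k;w)$ over all finite page sets and weights. The {\em optimal ratio for
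paging}, $\PP(h,k)$, is the same supremum restricted to unit weights. Clearly
$\PP\le\WW$, and both are non-decreasing in $h$.

For deterministic algorithms the corresponding ratios both equal $k/(k-h+1)$
\cite{ST85,Young94}. For randomized algorithms, $\PP(k,k)=H(k)\doteq\sum_{i=1}^k1/i$
\cite{FKLMSY91,MS91,ACN00}. For $h<k$, put $x=k/(k-h)$. Young \cite{Young91}
showed that the marking algorithm has ratio at most $2(\ln x-\ln\ln x+\frac12)$
if $x>e$ and at most $2$ otherwise, and that this is within roughly a factor of
two of optimal. Bansal, Buchbinder and Naor \cite{BBN12} proved
$\WW(h,k)=O(1+\log\frac{k}{k-h+1})$ by computing a fractional schedule and
rounding it on-line. Later treatments take the same route (e.g.\
\cite{BGMN19,KMPS26}). The rounding procedures lose a constant factor, even
for unit weights \cite{BBK99,BBN12}. To our knowledge the leading constant has
remained undetermined both for $\PP(h,2h)$ and for $\WW(k,k)$.

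We determine it in all cases, with lower bounds that, like Young's, use
the {\em diffuse adversary} \cite{Young00,KP00}.

\begin{theorem}\label{main}
Let $d=k-h$. For $d\ge1$ define
\[\Psi\doteq\frac kh\,\ln\frac{k}{k-h},\qquad\delta\doteq\sqrt{(1+\ln d)/d}.\]
The optimal randomized ratios obey the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c||c|c|}\hline
range & ratio & lower bound & upper bound\\\hline
$h<k$ & $\PP$ and $\WW$ & $(1-9\delta)\Psi$ & $(1+4\delta)\Psi$\\\hline
$h<k$, $h$ divides $k$ & $\PP$ and $\WW$ & $(1-9\delta)\Psi$ & $\Psi$\\\hline
$h=k$ & $\WW$ & $\ln\ln(k!)$ & $(1+\frac1{\ln k})\ln(1+(k+1)\ln k)$\\\hline
\end{tabular}
\end{center}
The upper bounds hold with additive constant $a=0$. As $k\to\infty$, uniformly
over $1\le h\le k$, both $\PP(h,k)$ and $\WW(h,k)$ equal
\begin{equation}\label{uniform}
\Big(1\pm O\Big(\frac{\ln\ln k}{\ln k}\Big)\Big)\cdot\frac kh\,\big(H(k)-H(k-h)\big).
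\end{equation}
\end{theorem}

So if $h/k$ is held at a constant below $1$ and $k$ grows, both ratios converge
to $\Psi$, and weights make no difference in the limit. The limit behaves as
follows:
\[\Psi\ \text{ is }\ \begin{cases}
\approx1+h/(2k)&\text{when }h\ll k,\\
=2\ln2\approx1.386&\text{when }k=2h,\\
\approx\ln(k/d)&\text{when }d\ll k.
\end{cases}\]
At $k=2h$ the deterministic bound and the marking bound both tend to $2$. When
$h=k$, weights do make a difference, in the second-order term. The last row of
the table says that
\[\ln k+\ln\ln k-o(1)\ \le\ \WW(k,k)\ \le\ \ln k+\ln\ln k+1+o(1),\]
whereas $\PP(k,k)=\ln k+O(1)$. These results are asymptotic. We do not obtain
the exact ratios for each $h$ and $k$, and the additive gap of $1$ in the last
display remains open.

\section{Technical Overview}

\subsection{Review of the Diffuse Adversary}
A diffuse adversary \cite{KP00} draws each request at random and may give no
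page more than probability $\epsilon$. Young \cite{Young00} exploits the fact
that such a request cannot be aimed. For upper bounds, he divides time into
phases and calls a request {\em worrisome} if its page was requested recently
but has been evicted. He bounds the conditional probability of a worrisome
request by a multiple of the number of new pages in the phase, a quantity for
which \OPT{} must pay. For randomized lower bounds, he spreads the requests
uniformly over a suitable number of pages, so that the choice of on-line
algorithm becomes irrelevant. His bounds differ by about a factor of two,
because counting new pages estimates \OPT{} only to that accuracy.

\subsection{Intervals in Place of Phases}
We keep the lower-bound idea but use a finer account of \OPT. The {\em interval} of a
request consists of the times strictly between it and the next request to the
same page, or of all later times if there is no next request. It may be empty.
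Intervals of different requests are regarded as distinct, and $w_I$ denotes the
weight of the page of $I$. Fix an optimal schedule with cache size $h$, and call
$I$ {\em retained} if that schedule holds the page at every time in $I$.

\begin{lemma}\label{retained}
Each time lies in at most $h-1$ retained intervals. The other intervals have
total weight at most $\OPT_h(s)$.
\end{lemma}
\begin{proof}
The intervals containing $t$ belong to distinct pages other than $s_t$. The page
of a non-retained interval is evicted during that interval.
\end{proof}

For the lower bounds, the adversary requests page $p$ at rate $1/w_p$. Then all
pages are equally expensive to leave out, and only \OPT{} needs to be analyzed.
It saves by evicting pages during unusually long intervals.

For the upper bounds the adversary is unrestricted, so the algorithm has to
supply the uncertainty. It solves the off-line problem on the requests seen so
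far, with the weight of each unfinished interval multiplied by a secret random
discount. A page is evicted when the {\em price} of keeping it reaches its
discounted weight. The price does not depend on the page's own discount, so the
adversary cannot aim at that threshold. This bounds the probability of a
worrisome request in terms of the expected amount by which the price overshoots,
and \OPT{} pays for the overshoots. When $h<k$ the algorithm also inserts random
copies of finished intervals. These pay for a remaining error term, and \OPT{}
can fit nearly all of the relevant ones into $k-h$ extra slots.

Perturbing an off-line optimum is familiar from on-line learning \cite{KV05},
and random priorities underlie optimal algorithms for $h=k$ and unit weights
\cite{ACN00,BMN15}. The exponential law of our discounts comes from ski rental
\cite{KMMO94} and fractional paging \cite{BBN12}. Fixing all random values but
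one, to expose a threshold for that one, follows \cite{DJK13}.

Both the upper and the lower bounds lead to the function
\[g(x)\doteq x/(1-e^{-x}),\qquad\text{for which}\quad\Psi=g(\ln(k/d)).\]
For $x>0$, $g(x)$ increases and $g(x)-x=x/(e^x-1)$ decreases. Hence $g$ is
$1$-Lipschitz and $\max\{1,x\}\le g(x)\le1+x$. We also use
$1/d\le\delta^2\le\delta\le1$, and we write $x^+$ for $\max\{x,0\}$.

\section{Upper Bounds}

This section establishes the last column of the table in Theorem~\ref{main}.

\subsection{Prices}
Suppose the times so far are $1,\ldots,t$. An {\em entry} is an interval of
these times together with a non-negative {\em value}. A {\em ledger} $F$ is a
finite collection of entries. A {\em suffix} is an interval $\{i+1,\ldots,t\}$
with $0\le i\le t$. We identify intervals with their indicator functions.

For an integer-valued function $\kappa$ on the times, let $M_F(\kappa)$ be the
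largest total value of a subcollection of $F$ that covers each time $j$ at most
$\kappa(j)$ times. If $\kappa$ is negative somewhere, $M_F(\kappa)=-\infty$. The
next lemma is a case of the substitutes property of network flows \cite{GP81};
we include a proof.

\begin{lemma}\label{exchange}
For any suffixes $U$ and $V$,
\[M_F(\kappa)+M_F(\kappa-U-V)\le M_F(\kappa-U)+M_F(\kappa-V).\]
\end{lemma}
\begin{proof}
Any collection of intervals can be split into two parts whose coverage differs
by at most one at every time. To see this, regard $\{i+1,\ldots,j\}$ as an edge
between vertices $i$ and $j$. List the vertices of odd degree in increasing
order, and add auxiliary edges joining the first to the second, the third to the
fourth, and so on. Orient the edges so that in-degrees equal out-degrees. The
cut between $j-1$ and $j$ is crossed equally often in both directions, and by at
most one auxiliary edge. So it suffices to split the intervals by direction.

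Now assume that $V\subseteq U$ and that the left side is finite. Take optimal
subcollections for $\kappa$ and $\kappa-U-V$, and one dummy interval
$U\setminus V$. Their total coverage is at most $2(\kappa-V)$. Form two parts:
an entry lying in both subcollections goes once to each part, and everything
else is split as above. Each part has coverage at most $\kappa-V$. Deleting the
dummy leaves its part with coverage at most $\kappa-U$. The total value has not
changed.
\end{proof}

Unless stated otherwise, $\kappa$ is now the constant $k-1$. Define
\begin{description}
\item[$\loss(F)$] --- the total value of $F$ minus $M_F(\kappa)$. This is the
least value that must be discarded to respect the capacity.
\item[$\price_F(U)$] --- the difference $M_F(\kappa)-M_F(\kappa-U)$. It is
finite and non-negative.
\end{description}
If $I$ is an additional entry of value $x$, then an optimal subcollection either
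omits $I$ or uses it. Therefore
\begin{equation}\label{add}
\loss(F+I)=\loss(F)+\min\{x,\price_F(I)\}.
\end{equation}

\begin{lemma}\label{monotone}
Let $U$ be a suffix. Neither $\loss(F)$ nor $\price_F(U)$ decreases when we
\begin{enumerate}
\item[(i)] add a suffix entry to $F$, or raise the value of one; or
\item[(ii)] introduce time $t+1$, and append it to $U$ and to any set of suffix
entries.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertions about the loss are immediate from its definition.

(i) An entry of value $0$ changes nothing, so consider raising the value $x$ of
an entry with interval $V$. Let $G$ be $F$ without it, and put
$\alpha(\kappa')=M_G(\kappa')-M_G(\kappa'-V)\in[0,\infty]$ for $\kappa'\ge0$.
Then
\[\price_F(U)=\price_G(U)+(x-\alpha(\kappa))^+-(x-\alpha(\kappa-U))^+.\]
Lemma~\ref{exchange} gives $\alpha(\kappa)\le\alpha(\kappa-U)$, so this is
non-decreasing in $x$.

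(ii) If time $t+1$ has a sufficiently large capacity, the price is unchanged.
Lower that capacity to $k-1$, one unit at a time. By Lemma~\ref{exchange} with
$V=\{t+1\}$, no step lowers the price.
\end{proof}

\subsection{The Algorithm}
Algorithm \DISC{} has two parameters: a number $\eta>0$ and the distribution of
a non-negative integer $N$. Put $b=\ln(1+1/\eta)$, so that $(1+\eta)b=g(b)$. For
the interval $I$ of each request, the algorithm draws a number $N_I$ distributed
as $N$, and a {\em discounted weight} $v_I\in(0,w_I]$ with
\[\Pr[v_I\le\theta w_I]=\eta(e^{b\theta}-1)\qquad(0\le\theta\le1).\]
All these draws are independent.

The algorithm maintains a ledger $F$, initially empty. The latest request to
each page has an {\em open} entry. This is the part of its interval $I$ seen so
far (a suffix), with value $v_I$. Let $F^*$ denote $F$ with each open value
$v_I$ replaced by $w_I$. Request $s_t$ is handled in three steps.
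\begin{description}
\item[Close.] If page $s_t$ has an open entry $I$, compute
$c_I=\min\{w_I,\price_{F^*-I}(I)\}$. Raise the value of $I$ to $w_I$ and declare
it closed. Add $N_I$ closed {\em copies} of $I$, each of value $c_I$.
\item[Extend.] Introduce time $t$ and append it to every open entry. Then create
an empty open entry for the current request.
\item[Evict.] Let $S_t$ consist of the pages whose open entry $J$ satisfies
$v_J>\price_{F-J}(J)$.
\end{description}

This is a legal schedule. The newest entry has price $0$, so $s_t\in S_t$. Every
other page of $S_t$ has an open entry that contains $t$. Its value exceeds its
price, so it belongs to every optimal subcollection of $F$. Hence there are at
most $k-1$ such pages.

For the analysis, after the last request we apply the Close step to each
remaining open entry, in a fixed order. Then $F=F^*$. The order of all closings
depends only on $s$, and non-empty intervals are closed in non-decreasing order
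of their last times. Define
\begin{description}
\item[$\Lambda$] --- the final value of $\loss(F)$.
\item[$\pi_I$] --- the value of $\min\{w_I,\price_{F-I}(I)\}$ just before $I$ is
closed.
\end{description}
Sums over $I$ range over the intervals of the requests, and exclude copies.

The ledger $F^*$ never depends on the discounted weights. Thus $c_I$ is
determined by the $N_J$ of the intervals closed before $I$. Likewise $\pi_I$ is
determined by those $N_J$ and by the $v_J$ with $J\ne I$. In particular,
{\em $\pi_I$ is independent of $v_I$ and $N_I$}. Finally, by (\ref{add}),
\begin{equation}\label{raise}
\text{raising $I$ from $v_I$ to $w_I$ increases $\loss(F)$ by exactly }(\pi_I-v_I)^+.
\end{equation}

The following is our counterpart of the bound on worrisome requests.

\begin{lemma}\label{worrisome}
$\E[\DISC(s)]\le b\sum_I\E\big[(\pi_I-v_I)^++\eta\,\pi_I\big]$.
\end{lemma}
\begin{proof}
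By Lemma~\ref{monotone}, $\price_{F-I}(I)$ never decreases while $I$ is open. So
the page of $I$ is evicted at most once during $I$, and only if $v_I\le\pi_I$.
Condition on $\pi_I=\theta w_I$. This does not affect the law of $v_I$, so
\[b\,\E[(\pi_I-v_I)^+]=b\,w_I\int_0^\theta\eta(e^{bx}-1)\,dx
=w_I\Pr[v_I\le\pi_I]-b\,\eta\,\pi_I.\]
Rearrange, remove the conditioning, and sum over $I$.
\end{proof}

\subsection{Equal Caches}
\begin{lemma}\label{ubequal}
If $N=0$ always, then $\E[\DISC(s)]\le b\,(1+(k+1)\eta)\,\OPT_k(s)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{retained} with $h=k$. There are no copies, so
$\Lambda\le\OPT_k(s)$. The loss never decreases, so (\ref{raise}) gives
$\sum_I(\pi_I-v_I)^+\le\Lambda$. Since $\pi_I=(\pi_I-v_I)^++\min\{v_I,\pi_I\}$,
Lemma~\ref{worrisome} reduces our task to showing that
\[\textstyle\sum_I\min\{v_I,\pi_I\}\le k\,\OPT_k(s).\]

Let $\lambda_t$ be the loss after request $t$ for $0\le t<T$, and let
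$\lambda_T=\Lambda$. An empty interval has $\pi_I=0$. Consider a non-empty
$I=\{i+1,\ldots,j\}$ just before it is closed. At that moment
$\loss(F)\le\lambda_j$. Just after request $i$ the entry $I$ was empty, so
$\loss(F-I)$ was $\lambda_i$. By Lemma~\ref{monotone} it has not decreased
since. Thus (\ref{add}) yields
\[\textstyle\min\{v_I,\pi_I\}=\loss(F)-\loss(F-I)\le\lambda_j-\lambda_i
=\sum_{t\in I}(\lambda_t-\lambda_{t-1}).\]
The retained intervals therefore contribute at most $(k-1)\Lambda$ to the sum.
The others contribute at most their total weight, which is at most $\OPT_k(s)$.
\end{proof}

Taking $\eta=1/((k+1)\ln k)$ gives the upper bound in the third row of the
table.

\subsection{Unequal Caches}
\begin{lemma}\label{ubunequal}
Let $h<k$ and $\E[N]=\eta$. For independent $N_1,\ldots,N_h$ distributed as $N$,
put
\[\beta=\E\big[N_1\cdot\mathbf 1\{N_1+\cdots+N_h>d\}\big]\big/\eta.\]
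If $\beta<1$, then $\E[\DISC(s)]\le\frac{g(b)}{1-\beta}\,\OPT_h(s)$.
\end{lemma}
\begin{proof}
We bound $\E[\Lambda]$, which is finite, from both sides.

\begin{claim}\label{below}
$\E[\DISC(s)]\le b\,\E[\Lambda]$, and $\eta\sum_I\E[c_I]\le\E[\Lambda]$.
\end{claim}

Consider the closing of $I$. The ledger $F^*-I$ arises from $F-I$ by raising the
values of suffix entries, so $c_I\ge\pi_I$ by Lemma~\ref{monotone}. By the same
lemma, the presence of $I$ and of earlier copies cannot lower the price of a
copy. So each copy, when added, has price at least $\pi_I$ in $F$ and at least
$c_I$ in $F^*$. By (\ref{add}), it increases $\loss(F)$ by at least $\pi_I$ and
$\loss(F^*)$ by $c_I$. Both losses are non-decreasing and end at $\Lambda$. With
(\ref{raise}), this gives
\[\textstyle\Lambda\ge\sum_I\big[(\pi_I-v_I)^++N_I\pi_I\big]
\qquad\text{and}\qquad\Lambda\ge\sum_IN_Ic_I.\]
Now $N_I$ has mean $\eta$ and is independent of $\pi_I$ and $c_I$. Taking
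expectations and applying Lemma~\ref{worrisome} proves the claim.

\begin{claim}\label{above}
$\E[\Lambda]\le(1+\eta)\,\OPT_h(s)+\beta\eta\sum_I\E[c_I]$.
\end{claim}

We exhibit entries whose removal brings the final ledger within capacity $k-1$.
First discard all non-retained intervals and their copies. Since $c_I\le w_I$,
their expected value is at most $(1+\eta)\OPT_h(s)$.

For a non-empty retained interval $I$, let $\Gamma_I$ be the set of retained
intervals that contain the last time of $I$ and are closed no earlier than $I$.
This set is not random, contains $I$, and has fewer than $h$ members. Discard
the copies of $I$ if $\sum_{J\in\Gamma_I}N_J>d$. The value $c_I$ is independent
of $(N_J)_{J\in\Gamma_I}$, so the expected value discarded for $I$ is at most
$\beta\eta\E[c_I]$.

Now fix a time $t$. Among the retained intervals that contain $t$ and whose
copies were not discarded, let $I$ be the first to be closed (if there is one).
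The others contain $t$ and end no earlier than $I$, so they lie in $\Gamma_I$.
Hence at most $d$ surviving copies contain $t$. At most $h-1$ retained intervals
contain $t$, and $h-1+d=k-1$. This proves the claim.

Together the claims give $(1-\beta)\E[\Lambda]\le(1+\eta)\OPT_h(s)$. The lemma
follows because $(1+\eta)b=g(b)$.
\end{proof}

If $h$ divides $k$, let $N$ be the constant $\eta=d/h$. Then $\beta=0$ and
$b=\ln(k/d)$, which gives the upper bound $\Psi$ in the second row.

In general, let $N$ be Poisson with mean $\eta=e^{-2\delta}d/h$. Since
$\E[Nf(N)]=\eta\E[f(N+1)]$ for any bounded $f$, the number $\beta$ is the
probability that a Poisson variable of mean $de^{-2\delta}$ is at least $d$. The
Chernoff bound, and the inequality $e^{-x}-1+x\ge x^2/4$ for $0\le x\le2$, give
\[\beta\le\exp\big(-d(e^{-2\delta}-1+2\delta)\big)\le e^{-d\delta^2}=1/(ed).\]
Also $b=\ln(1+e^{2\delta}h/d)\le\ln(k/d)+2\delta$, so
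$g(b)\le\Psi+2\delta\le(1+2\delta)\Psi$. The ratio is therefore at most
$(1+2\delta)(1+\frac{\delta}{e-1})\Psi\le(1+4\delta)\Psi$, as the first row
asserts.

\section{Lower Bounds}

We turn to the lower bounds in the table. Given $n>k$ pages with weights $w$,
let each page $p$ be requested at the points of an independent Poisson process
of rate $1/w_p$ on the real line. Let $r_L$ be the sequence of requests falling
in $[0,L]$. With unit weights each request is uniform over the pages, so this is
a diffuse adversary with $\epsilon=1/n$.

For any sequences $s$ and $s'$ we have $\OPT_h(ss')\ge\OPT_h(s)+\OPT_h(s')$.
Thus $\E[\OPT_h(r_L)]$ is superadditive in $L$. It is at most $nL$, the expected
total weight of the requests. So we may define
\[C_h(w)\doteq\lim_{L\to\infty}\frac{\E[\OPT_h(r_L)]}{L}
=\sup_{L>0}\frac{\E[\OPT_h(r_L)]}{L}\in(0,n].\]

\begin{lemma}\label{diffuse}
$\RR(h,k;w)\ge(n-k)/C_h(w)$.
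\end{lemma}
\begin{proof}
At every instant an on-line algorithm lacks at least $n-k$ pages. Whatever the
past, a missing page $p$ is requested at rate $1/w_p$. So the requests to
missing pages have expected total weight at least $(n-k)L$. Each such request,
except the first to its page, follows its own eviction of that page. The
expected cost on $r_L$ is thus at least $(n-k)L-\sum_pw_p$. Let $L\to\infty$.
\end{proof}

In particular, letting $n\to\infty$ shows that $\PP(h,k)\ge1$.

\subsection{Unequal Caches}
The off-line schedule below gives up the longest gaps between requests. Chawla
and Christou \cite{CC26} use the same calculation, in a relaxed problem, to
bound \OPT{} from below. We need a feasible schedule that nearly attains it.

\begin{lemma}\label{lbunequal}
If $h<k$, then $\PP(h,k)\ge(1-9\delta)\Psi$.
\end{lemma}
\begin{proof}
Assume $\delta<1/9$, as otherwise there is nothing to prove. Put
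\[\ell=1+\ln(k/d)\le2\Psi,\qquad z=\ell\delta,\qquad d'=d(1+2z)^2.\]
Then $\ln(d'/d)\le4z\le8\delta\Psi$. If $d'\ge k$, we get
$\Psi\le1+\ln(k/d)\le1+8\delta\Psi$, and the lemma follows from $\PP\ge1$. So
assume $d'<k$, and define
\[h'=k-d',\qquad\tau=\ln(k/d'),\qquad q=1-(1+\tau)e^{-\tau},\qquad
n=\lceil h'/q\rceil.\]
We use $n$ pages of unit weight. Since $0<q=h'/k-\tau e^{-\tau}$, we have $n>k$
and
\begin{equation}\label{online}
1-k/n\ \ge\ 1-kq/h'\ =\ g(\tau)\,e^{-\tau}.
\end{equation}

A {\em gap} is the open stretch of real time between consecutive requests to one
page. It is {\em short} if its length is at most $\tau$. For each page, the
length of the gap containing a fixed instant is the sum of two independent
exponentials of mean $1$. So that gap is short with probability $q$.

Call a gap {\em chosen} if it is short and its left end lies in at most $h-2$
short gaps of other pages. No instant lies in more than $h-1$ chosen gaps, as
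one sees by considering the one that starts last. So a cache of size $h$ can
hold each page throughout its chosen gaps, paying at most $1$ for every other
gap. Gaps start at total rate $n$, and the pages are independent. Therefore
\[C_h\le n\big(e^{-\tau}+\Pr[B\ge h-1]\big),\qquad B\sim\text{Binomial}(n-1,q).\]

\begin{claim}
$\Pr[B\ge h-1]\le1/k$.
\end{claim}

The mean of $B$ is at most $h'$, and its variance is at most
$h'(1-q)\le(1+\tau)d'\le\ell d'$. Let $x=h-1-h'=d'-d-1$. Because $dz\ge1$, we
have $x\ge2dz(1+2z)=2z\sqrt{dd'}$. Because
$z^2d=\ell^2(1+\ln d)\ge\ell(\ell+\ln d)\ge\ell\ln k$, it follows that
$x^2\ge4\ell d'\ln k$. Also $x\le\ell d'$. Bernstein's inequality now proves the
claim:
\[\Pr[B\ge h'+x]\le\exp\Big(-\frac{x^2}{2(\ell d'+x/3)}\Big)
\le\exp\Big(-\frac{x^2}{3\ell d'}\Big)\le\frac1k.\]

Since $1/k=e^{-\tau}/d'\le\delta e^{-\tau}$, we obtain
$C_h\le(1+\delta)ne^{-\tau}$. By Lemma~\ref{diffuse} and (\ref{online}),
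\[\PP(h,k)\ge\frac{g(\tau)}{1+\delta}\ge\frac{\Psi-\ln(d'/d)}{1+\delta}
\ge\frac{1-8\delta}{1+\delta}\,\Psi\ge(1-9\delta)\Psi.\qedhere\]
\end{proof}

\subsection{Equal Caches}
Here we use rapidly increasing weights. That construction, and recurrences of
the kind below, come from lower bounds for server problems and task systems
\cite{KRR94,KMMO94,BKRS00,Seiden99}, and the bound should be regarded as
implicit in that work. The diffuse adversary gives it a short proof.

\begin{lemma}\label{lbequal}
Let $\rho_1=1$ and $\rho_{j+1}=g(\rho_j)$. Then $\WW(k,k)\ge\rho_k\ge\ln\ln(k!)$.
\end{lemma}
\begin{proof}
We show by induction that, for any $\epsilon>0$, some weights $w$ on $j+1$ pages
have $1/C_j(w)\ge\rho_j-\epsilon$. Lemma~\ref{diffuse} then gives the first
inequality. For $j=1$, two pages of unit weight have $C_1=1$.

Suppose that $j+1$ {\em light} pages have weights $w$ with sum $m$, and let
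$C=C_j(w)$. Form $w'$ by adding a {\em heavy} page of weight $y$. Cut the
positive time axis at the requests to the heavy page. The pieces have
independent lengths $yX$, with $X$ exponential of mean $1$. We serve each piece
with a cache of size $j+1$, as follows. If $CX>1$, evict the heavy page and hold
all the light ones. Otherwise, hold the heavy page and serve the light ones
optimally in the other $j$ slots, at expected cost at most $CyX$. In either
case, evict all light pages at the end of the piece.

Given its length, a piece costs at most $y\min\{1,CX\}+m$ in expectation. The
expected number of pieces meeting $[0,L]$ is $1+L/y$, so Wald's identity gives
\[C_{j+1}(w')\le\E[\min\{1,CX\}]+\frac my=\frac1{g(1/C)}+\frac my.\]
As $g$ is continuous and increasing, taking $y$ large completes the induction.

For the second inequality, $g(x)\ge x+xe^{-x}$ implies
$e^{\rho_{j+1}}\ge e^{\rho_j}+\rho_j$. Since $\rho_j\ge1$, this first shows that
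$e^{\rho_j}\ge j+1$. It then shows that
$e^{\rho_k}\ge\sum_{j<k}\ln(j+1)=\ln(k!)$.
\end{proof}

\section{The Uniform Estimate}

Only (\ref{uniform}) remains to be proved. Let $k$ be large, put
$d_0=\lceil\ln^3k\rceil$, and write $G=\frac kh(H(k)-H(d))$.

Suppose $d\ge d_0$. Then $\delta=o(1/\ln k)$. For each $i>d$ we have
$\frac d{d+1}\ln\frac i{i-1}\le\frac1i\le\ln\frac i{i-1}$, so
$\frac d{d+1}\Psi\le G\le\Psi$. The first row of the table now gives
(\ref{uniform}).

Suppose $d<d_0$. By monotonicity in $h$,
\[\PP(k-d_0,k)\le\PP(h,k)\le\WW(h,k)\le\WW(k,k).\]
By the table, both ends of this chain are $\ln k\pm O(\ln\ln k)$. The same is
true of $G$, and Theorem~\ref{main} is proved.

\section{Optimality of the Diffuse Adversary on $k+1$ Pages}

Theorem~\ref{main} concerns the worst weights. On $k+1$ pages we can say more:
Lemma~\ref{diffuse} is exact for every weight vector. The algorithm evaluates
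each position by continuing the input at random, a device known from prediction
games (e.g.\ \cite{AW10}).

\begin{theorem}
For any weights $w$ on $k+1$ pages, $\RR(k,k;w)=1/C_k(w)$.
\end{theorem}
\begin{proof}
Write $C=C_k(w)$, $\OPT=\OPT_k$ and $m=\max_pw_p$. As usual, we may restrict
attention to schedules that always lack exactly one page, the {\em hole}. The
initial hole is free, and moving the hole to $x$ costs $w_x$. For any sequences
$s$ and $r$,
\begin{equation}\label{concat}
\OPT(r)\le\OPT(sr)\le\OPT(s)+\OPT(r)+m.
\end{equation}
For a page $q$, define $\Delta_q(s,r)=\OPT(sqr)-\OPT(sr)\ge0$.

\begin{claim}\label{super}
$\Delta_p(sp,r)=0$, and $\Delta_q(sp,r)\ge\Delta_q(s,r)$ for $q\ne p$.
\end{claim}

The first part holds because repeating a request is free. For the second, let
$\omega_s(x)$ be the least cost of serving $s$ and then having the hole at $x$.
Let $f(x)$ be the least cost of serving $r$ starting with the hole at $x$. Then
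$\OPT(sr)=\min_x(\omega_s(x)+f(x))$. Appending $q$ to $s$ changes only
$\omega_s(q)$, which rises to $w_q+\min_{x\ne q}\omega_s(x)$. Thus
\[\Delta_q(s,r)=\min\{z',y\}-\min\{z,y\},\]
where $z=\omega_s(q)+f(q)$, $z'=\omega_{sq}(q)+f(q)\ge z$, and
$y=\min_{x\ne q}(\omega_s(x)+f(x))$. This expression is non-decreasing in $z'$
and in $y$. Replacing $s$ by $sp$ fixes $z$ and lowers neither $z'$ nor $y$,
which proves the claim.

Let $\phi_s(L)=\E[\OPT(s\,r_L)]$, and define
\[u_p(s)=\frac1{Cw_p}\,\lim_{Z\to\infty}\frac1Z\int_0^Z
\big(\phi_{sp}(L)-\phi_s(L)\big)\,dL.\]
The limit is taken along one sequence of values of $Z$ for which it exists for
all $s$ and $p$. There is such a sequence by a diagonal argument, since the
pairs $(s,p)$ are countable and each integrand is bounded by (\ref{concat}).
Conditioning on the first instant of the Poisson processes shows that
$\phi_s'=\sum_p(\phi_{sp}-\phi_s)/w_p$. Hence, using (\ref{concat}) again,
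\[\sum_pu_p(s)=\lim_{Z\to\infty}\frac{\phi_s(Z)-\phi_s(0)}{CZ}=1.\]
So $u(s)$ is a probability distribution. By Claim~\ref{super}, $u_p(sp)=0$ and
$u_q(sp)\ge u_q(s)$ for $q\ne p$.

An on-line algorithm can therefore keep its hole distributed as $u(s)$ while
moving it only when it is requested: a requested hole $p$ moves to $q\ne p$ with
probability $(u_q(sp)-u_q(s))/u_p(s)$. The expected total weight of the requests
to the hole telescopes:
\[\sum_tw_{s_t}\,u_{s_t}(s_1\ldots s_{t-1})
=\frac1C\lim_{Z\to\infty}\frac1Z\int_0^Z\big(\phi_s(L)-\phi_\emptyset(L)\big)\,dL
\le\frac{\OPT(s)+m}{C}.\]
Every eviction but the last is followed by such a request to the evicted page.
So the expected cost exceeds this bound by at most $m$, and $\RR(k,k;w)\le1/C$.
Lemma~\ref{diffuse} supplies the reverse inequality.
\end{proof}

\end{document}
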